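\documentclass{amsart}

\usepackage{amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Base change for the parity conjecture]{A short proof of the base change theorem for the parity conjecture}
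\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Dokchitser has shown that, if Tate--Shafarevich groups are finite, the parity conjecture for a semistable principally polarised abelian variety passes from a number field and its quadratic extensions to all its finite extensions. His argument rests on an induction theorem for permutation characters of a finite group $G$. We give a short proof of that theorem by comparing the actions of $G$ on two parallel hyperplanes in $\F_p[G]$. The proof uses no earlier induction theorem and no hyperelementary groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$. Its global root number $w(A/K)=\pm1$ is the expected sign in the functional equation of $L(A/K,s)$. Reading the Birch--Swinnerton-Dyer conjecture modulo 2 therefore leads to the \emph{parity conjecture},
$$
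 (-1)^{\rk A/K}=w(A/K).
$$
The purpose of this note is to simplify the proof of the following result of V.~Dokchitser \cite{Dok}.

\begin{theorem}[see Theorem \ref{thm:basechange}, Corollaries \ref{cor:ell}, \ref{cor:real}]\label{thm:main}
Let $F/K$ be a Galois extension of number fields and $A/K$ a principally polarised abelian variety with finite $\sha(A/F)$. The parity conjecture is true for $A$ over every field between $K$ and $F$ in each of the following situations:
\begin{itemize}
\item $\dim A=1$ and $K$ is totally real;
\item $\dim A=1$ and the conjecture is true for $A/K$;
\item $A$ is semistable and the conjecture is true for $A/L$ whenever $K\subseteq L\subseteq F$ and $[L:K]\le2$.
\end{itemize}
\end{theorem}

The arithmetic ingredients predate \cite{Dok}. The main one is a version of the parity conjecture for twists of $A$ by certain characters of small dihedral groups (Theorem \ref{thm:twists}). The problem is to get from these groups to an arbitrary $\Gal(F/K)$, and it is solved in \cite{Dok} by an induction theorem.

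\begin{theorem}\label{thm:ind}
Let $G$ be a finite group. Every permutation character of $G$ of degree $0$ and trivial determinant is a $\Z$-linear combination of generalised characters of the following two types:
\begin{enumerate}
\item[(a)] $\tau+\bar\tau$, where $\tau$ is a generalised character of $G$ of degree $0$;
\item[(b)] $\Ind_H^G(\tau-\triv-\det\tau)$, where $H\le G$ and $\tau$ is the character of a $2$-dimensional representation of a quotient of $H$ that is isomorphic to $C_2\times C_2$, to $D_8$, or to $D_{2p}$ with $p$ an odd prime.
\end{enumerate}
\end{theorem}

As in \cite{Dok}, \emph{generalised characters} are differences of characters of complex representations, and \emph{permutation characters} are $\Z$-linear combinations of the $\Ind_H^G\triv$. Degree and determinant are extended to homomorphisms on the additive group of generalised characters. The dihedral group $D_{2n}$ has order $2n$.

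The only earlier proof of Theorem \ref{thm:ind} that we know is the original one. It reduces to hyperelementary groups by Solomon's induction theorem \cite{Sol}. It then treats groups of odd order and 2-groups, and removes normal cyclic Sylow subgroups one at a time, through a further induction with several cases. A related reduction of the parity conjecture to subgroups of 2-power order appears in \cite[Appendix B]{DM}.

We replace everything except the case of 2-groups by one identity. Let $p$ be an odd prime dividing $|G|$, and let $\pi_a$ be the permutation character of $G$ on the elements of $\F_p[G]$ whose coefficients sum to $a$. Then
$$
 p\cdot\triv+\sum_{H\ne G}n_H\Ind_H^G\triv
 \;=\;\pi_0-\pi_1\;=\;
 -\sum_i\Ind_{H_i}^G(\tau_i-\triv-\det\tau_i),
$$
where $n_H\in\Z$ and each $\tau_i$ comes from an action of $H_i$ on a regular $p$-gon. The first equality is the decomposition into orbits, and the second is obtained by passing to a Fourier basis. Since $p$ is odd, multiplying by this identity reduces the theorem for $G$ to the theorem for its proper subgroups.

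The Fourier basis is the one behind the method of little groups \cite[\S8.2]{Ser}. That method is used to construct Brauer relations for affine groups in \cite[\S6]{BaD}, and the case of the affine line is close to the treatment of $\F_p\rtimes H$ in \cite[\S2]{Dok}. What we add is its application to an arbitrary group, through $\F_p[G]$. The count of fixed points is in the spirit of McKay's proof of Cauchy's theorem \cite{McK}, and multiplying by a relation is the usual way of applying Solomon's theorem. Lemma \ref{lem:basic}(1,2), the last step of Lemma \ref{lem:two} and the deduction of Theorem \ref{thm:main} in \S\ref{s:parity} follow \cite{Dok}, where 2-groups are also handled by steps of index 2. No result of \cite{Dok} is assumed.

\section{Proof of the induction theorem}

All groups in this section are finite.

\begin{notation}
Let $\cP_G$ be the additive group generated by the characters (a) and (b) of Theorem \ref{thm:ind}. Let $\cS_G$ be the group of permutation characters of $G$ of degree 0 and trivial determinant. We have to show that $\cS_G\subseteq\cP_G$.
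\end{notation}

\begin{lemma}\label{lem:basic}
For every group $G$:
\begin{enumerate}
\item $\Ind_H^G\cP_H\subseteq\cP_G$ for all $H\le G$.
\item Degree and determinant are trivial on $\cP_G$.
\item Let $n$ be $4$ or an odd prime. If $\tau$ is the character of a linear action of $G$ on the plane by symmetries of a regular $n$-gon, then $\tau-\triv-\det\tau\in\cP_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Induction is transitive, commutes with complex conjugation and preserves degree 0.

(2) Only the determinant in type (b) needs an argument. If $\sigma$ is a representation of $H$, then $g\in G$ acts on $\Ind_H^G\sigma$ by a block permutation matrix with blocks $\sigma(h_i)$, for some $h_i\in H$ independent of $\sigma$. Its determinant is $\sgn(g)^{\dim\sigma}\prod_i\det\sigma(h_i)$, where $\sgn(g)$ is the sign of $g$ on $G/H$. So $\det\Ind_H^G\sigma$ depends only on the degree and determinant of $\sigma$, and these agree for $\tau$ and $\triv+\det\tau$.

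(3) If $G$ acts by rotations, then $\tau-\triv-\det\tau=(\psi-\triv)+\overline{(\psi-\triv)}$ for a linear character $\psi$, and this has type (a). If the image of $G$ is generated by one reflection, then $\tau-\triv-\det\tau=0$. Otherwise the image is $C_2\times C_2$ or $D_{2n}$, and the character has type (b).
\end{proof}

\begin{lemma}\label{lem:two}
The inclusion $\cS_G\subseteq\cP_G$ holds when $G$ is a $2$-group.
\end{lemma}

\begin{proof}
Let $\cQ_G$ be the additive group generated by $\cP_G$ and the homomorphisms $G\to\{\pm1\}$. If $[G:H]=2$ and $\epsilon\colon H\to\{\pm1\}$ is a homomorphism, then $\Ind_H^G\epsilon$ is realised by $2\times2$ signed permutation matrices. These are the symmetries of a square, so $\Ind_H^G\cQ_H\subseteq\cQ_G$ by Lemma \ref{lem:basic}(1,3). Every subgroup of a 2-group is joined to the whole group by a chain of inclusions of index 2. Inducing $\triv$ along such chains shows that $\cQ_G$ contains all permutation characters.

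Now let $\rho\in\cS_G$, and write $\rho\equiv\sum_in_i\epsilon_i$ modulo $\cP_G$, with homomorphisms $\epsilon_i\colon G\to\{\pm1\}$. By Lemma \ref{lem:basic}(2), $\sum_in_i=0$ and $\prod_i\epsilon_i^{n_i}=\triv$. The sum of two homomorphisms $\epsilon,\epsilon'\colon G\to\{\pm1\}$ is also realised by symmetries of a square, so
$$
 (\epsilon-\triv)+(\epsilon'-\triv)\equiv\epsilon\epsilon'-\triv \pmod{\cP_G}.
$$
Thus $\epsilon\mapsto\epsilon-\triv$ is a homomorphism modulo $\cP_G$, and
$\rho\equiv\sum_in_i(\epsilon_i-\triv)\equiv\prod_i\epsilon_i^{n_i}-\triv=0$.
\end{proof}

\begin{proposition}\label{prop:affine}
Let $p$ be an odd prime, $V$ a finite $\F_p[G]$-module and $s\colon V\to\F_p$ a non-zero $G$-invariant linear form. For $a\in\{0,1\}$, let $\pi_a$ be the permutation character of $G$ on $X_a=s^{-1}(a)$. Then $\pi_1-\pi_0\in\cP_G$.
\end{proposition}

\begin{proof}
Fix $v\in X_1$, so that $X_a=av+X_0$. As $\chi$ runs over the homomorphisms $X_0\to\C^\times$, the vectors
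$$
 e_\chi=\sum_{x\in X_0}\chi(x)\,[av+x]
$$
form a basis of the permutation representation $\C[X_a]$. Put $(g\chi)(x)=\chi(g^{-1}x)$. If $g(av+x)=av+y$, then $x=g^{-1}y+a(g^{-1}v-v)$, where $g^{-1}v-v\in X_0$. Hence
$$
 g\,e_\chi=\chi(g^{-1}v-v)^a\,e_{g\chi}.
$$
In particular $e_\triv$ is fixed. As $p$ is odd, the non-trivial $\chi$ fall into pairs $\{\chi,\bar\chi\}$ with $\chi\neq\bar\chi$, and $G$ permutes the planes $\langle e_\chi,e_{\bar\chi}\rangle$ as it permutes these pairs. Choose representatives $\{\chi_i,\bar\chi_i\}$ for the orbits of pairs, with stabilisers $H_i$; these do not depend on $a$. Then
$$
 \pi_a=\triv+\sum_i\Ind_{H_i}^G\tau_{i,a},
$$
where $\tau_{i,a}$ is the character of $H_i$ on $\langle e_{\chi_i},e_{\bar\chi_i}\rangle$. According as $h\in H_i$ fixes or swaps $\chi_i$ and $\bar\chi_i$, it acts on this plane by
$$
 \begin{pmatrix}z^a&0\\0&z^{-a}\end{pmatrix}
 \quad\text{or}\quad
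 \begin{pmatrix}0&z^{-a}\\z^a&0\end{pmatrix},
 \qquad z=\chi_i(h^{-1}v-v),\quad z^p=1.
$$
For $a=1$ these are the symmetries $u\mapsto zu$ and $u\mapsto z^{-1}\bar u$ of the polygon of $p$th roots of unity, written in the coordinates $(u,\bar u)$. Their determinants are $1$ and $-1$. For $a=0$ the two matrices have traces $2$ and $0$, so $\tau_{i,0}=\triv+\det\tau_{i,1}$. Therefore
$$
 \pi_1-\pi_0=\sum_i\Ind_{H_i}^G(\tau_{i,1}-\triv-\det\tau_{i,1}),
$$
which lies in $\cP_G$ by Lemma \ref{lem:basic}(1,3).
\end{proof}

\begin{theorem}
The inclusion $\cS_G\subseteq\cP_G$ holds for all finite groups $G$.
\end{theorem}

\begin{proof}
We use induction on $|G|$. By Lemma \ref{lem:two} we may suppose that an odd prime $p$ divides $|G|$. In Proposition \ref{prop:affine} take $V=\F_p[G]$, let $s$ be the sum of the coefficients, and put $\theta=\pi_0-\pi_1$. The fixed points of $G$ on $V$ are the $p$ multiples of $\sum_{g\in G}g$. They all lie in $X_0$, because $p$ divides $|G|$. Splitting $X_0$ and $X_1$ into orbits therefore gives
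$$
 \theta=p\cdot\triv+\sum_{H\ne G}n_H\Ind_H^G\triv,\qquad n_H\in\Z.
$$

Let $\rho=\sum_{H\le G}m_H\Ind_H^G\triv$ be an element of $\cS_G$. Expand the product $\rho\theta$ in two ways, using the formula $\phi\cdot\Ind_H^G\triv=\Ind_H^G\Res_H\phi$:
$$
 p\rho+\sum_{H\ne G}n_H\Ind_H^G\Res_H\rho
 \;=\;\rho\theta\;=\;
 \sum_{H\le G}m_H\Ind_H^G\Res_H\theta.
$$
On the left, $\Res_H\rho\in\cS_H\subseteq\cP_H$ by the inductive hypothesis. On the right, $\Res_H\theta\in\cP_H$ by Proposition \ref{prop:affine} for the action of $H$ on $V$. So $p\rho\in\cP_G$ by Lemma \ref{lem:basic}(1). Also $2\rho=\rho+\bar\rho\in\cP_G$. Since $p$ is odd, $\rho\in\cP_G$.
\end{proof}

Theorem \ref{thm:ind} is now proved.

\section{Application to the parity conjecture}\label{s:parity}

It remains to deduce Theorem \ref{thm:main}. Let $F/K$ be a Galois extension of number fields with group $G$, let $A/K$ be an abelian variety, and let $A(F)_\C$ be the character of $G$ on $A(F)\otimes_\Z\C$.

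Each real-valued generalised character $\rho$ of $G$ has a twisted root number $w(A/K,\rho)=\pm1$. This sign turns sums of characters into products, is unchanged by enlarging $F$, and satisfies
\begin{gather*}
 w(A/K,\triv)=w(A/K),\qquad w(A/K,\tau+\bar\tau)=1,\\
 w(A/K,\Ind_H^G\sigma)=w(A/F^H,\sigma)
\end{gather*}
for generalised characters $\tau$ of $G$ and real-valued ones $\sigma$ of $H\le G$; see \cite[Prop.~A.2]{DD1}. We set
$$
 \delta_{F/K}(\rho)=(-1)^{\langle\rho,A(F)_\C\rangle}\,w(A/K,\rho).
$$
This is a homomorphism to $\{\pm1\}$, and the parity conjecture for twists asserts that it is trivial. If $N\lhd H\le G$ and $\sigma$ factors through $H/N$, Frobenius reciprocity gives
\begin{equation}\label{eq:delta}
 \delta_{F/K}(\Ind_H^G\sigma)=\delta_{F^N/F^H}(\sigma).
\end{equation}
In particular, $\delta_{F/K}(\Ind_H^G\triv)=1$ is the parity conjecture for $A/F^H$.

We need the same dihedral cases from the literature as \cite{Dok}.

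\begin{theorem}[\cite{BeD,DD1,DD2,Roc}]\label{thm:twists}
Suppose that $G\simeq D_{2p}$ with $p$ an odd prime, or that $p=2$ and $G\simeq C_2\times C_2$ or $D_8$. Let $A/K$ be an elliptic curve, or a principally polarised abelian variety that is semistable at the primes ramified in $F/K$. If $\sha(A/F)[p^\infty]$ is finite, then
$$
 \delta_{F/K}(\tau-\triv-\det\tau)=1
$$
for the character $\tau$ of every $2$-dimensional representation of $G$.
\end{theorem}

\begin{proof}
The references state this with the dual $p^\infty$-Selmer group in place of $A(F)$, which has the same character when $\sha(A/F)[p^\infty]$ is finite. They use $\tau+\triv+\det\tau$, on which $\delta_{F/K}$ takes the same value. For elliptic curves, see \cite[Thm.~6.7]{DD2} when $p\le3$ and \cite[Thm.~2.1]{Roc} when $p\ge5$. For abelian varieties, see \cite[Thm.~4.2]{DD1} when $p$ is odd and \cite[Thm.~1.3.2]{BeD} when $p=2$.\footnote{For $p=2$, \cite{BeD} asks that the polarisation come from a $K$-rational divisor. Morgan \cite[Appendix A]{Mor} observed that this condition is unnecessary. It serves only to make $\prod_i|\sha(A/F^{H_i})[2^\infty]|^{n_i}$ a square whenever $\sum_in_i\Ind_{H_i}^G\triv=0$, and this is automatic. Indeed, by \cite[Thm.~8]{PS} there is a class $c\in\sha(A/K)[2]$ such that, for $K\subseteq L\subseteq F$, the order of $\sha(A/L)[2^\infty]$ is a square exactly when the Cassels--Tate pairing $\langle c,c\rangle_L=[L:K]\langle c,c\rangle_K\in\frac12\Z/\Z$ vanishes; and $\sum_in_i[F^{H_i}:K]=0$.}
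\end{proof}

Finiteness of $\sha(A/F)[p^\infty]$ passes to every field $L$ between $K$ and $F$, because the kernel of $\sha(A/L)\to\sha(A/F)$ lies in the finite group $H^1(\Gal(F/L),A(F))$.

\begin{theorem}\label{thm:basechange}
Let $F/K$ be a Galois extension of number fields. Let $A/K$ be an elliptic curve, or a principally polarised abelian variety that is semistable at the primes ramified in $F/K$. Assume that $\sha(A/F)[p^\infty]$ is finite for each prime $p$ dividing $[F:K]$. If the parity conjecture is true for $A$ over the intermediate fields of degree at most $2$ over $K$, then it is true over every intermediate field.
\end{theorem}

\begin{proof}
Write $\delta=\delta_{F/K}$. It is trivial on characters of type (a), since $A(F)_\C$ is real-valued and so $\langle\tau+\bar\tau,A(F)_\C\rangle$ is even. Consider a character of type (b), coming from a quotient $H/N$. The conditions on the reduction of $A$ and on $\sha$ are inherited by $F^N/F^H$, so $\delta$ is trivial on this character by \eqref{eq:delta} and Theorem \ref{thm:twists}. By Theorem \ref{thm:ind}, $\delta$ is trivial on $\cS_G$.

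Let $H\le G$, and put $\pi=\Ind_H^G\triv$ and $\epsilon=\det\pi$. Either $\epsilon=\triv$, or $\ker\epsilon$ has index 2 and $\epsilon=\Ind_{\ker\epsilon}^G\triv-\triv$. In both cases $\epsilon$ is a permutation character, and $\delta(\epsilon)=\delta(\triv)=1$ by hypothesis. Since
$$
 \pi-\epsilon-([G:H]-1)\triv\in\cS_G,
$$
we get $\delta(\pi)=1$. This is the parity conjecture for $A/F^H$.
\end{proof}

This gives the third case of Theorem \ref{thm:main}. For the other two, write $\rk_pE/L$ for the $\Z_p$-corank of the $p^\infty$-Selmer group of an elliptic curve $E/L$. It equals $\rk E/L$ when $\sha(E/L)[p^\infty]$ is finite.

\begin{corollary}\label{cor:ell}
Let $F/K$ be a Galois extension of number fields and $E/K$ an elliptic curve with $\sha(E/F)[p^\infty]$ finite for each prime $p$ dividing $[F:K]$. The parity conjecture for $E/K$ implies the parity conjecture for $E$ over every intermediate field.
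\end{corollary}

\begin{proof}
For every quadratic extension $L/K$ one has $(-1)^{\rk_2E/L}=w(E/L)$, by \cite[Cor.~1.6]{DD2}, which completes work of Kramer and Tunnell. If $L\subseteq F$, then $[F:K]$ is even, so $\rk_2E/L=\rk E/L$. Thus Theorem \ref{thm:basechange} applies.
\end{proof}

\begin{corollary}\label{cor:real}
Let $F/K$ and $E$ be as in Corollary \ref{cor:ell}, with $K$ totally real. If $F=K$, assume that $\sha(E/K)[p^\infty]$ is finite for at least one prime $p$. Then the parity conjecture is true for $E$ over every intermediate field.
\end{corollary}

\begin{proof}
As $K$ is totally real, $(-1)^{\rk_pE/K}=w(E/K)$ for all primes $p$, by \cite[Thm.~E]{Nek} and \cite[Thm.~1.5]{GM}. Choosing $p$ with $\sha(E/K)[p^\infty]$ finite gives the parity conjecture for $E/K$, and Corollary \ref{cor:ell} applies.
\end{proof}

\begin{remark}
The refinement noted at the end of \cite{Dok} is retained. The proof of Theorem \ref{thm:basechange} uses finiteness of $\sha(A/F)[p^\infty]$ only through Theorem \ref{thm:twists}, so only when $G$ has a subquotient $D_{2p}$ (for odd $p$) or $C_2\times C_2$ (for $p=2$).
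\end{remark}

\begin{thebibliography}{99}

\bibitem{BaD} A.~Bartel, T.~Dokchitser, \emph{Brauer relations in finite groups}, J. Eur. Math. Soc. 17 (2015), 2473--2512.

\bibitem{BeD} L.~A.~Betts, V.~Dokchitser, \emph{Variation of Tamagawa numbers of semistable abelian varieties in field extensions}, Math. Proc. Cambridge Philos. Soc. 166 (2019), 487--521; arXiv:1405.3151.

\bibitem{DD1} T.~Dokchitser, V.~Dokchitser, \emph{Regulator constants and the parity conjecture}, Invent. Math. 178 (2009), 23--71.

\bibitem{DD2} T.~Dokchitser, V.~Dokchitser, \emph{Root numbers and parity of ranks of elliptic curves}, J. reine angew. Math. 658 (2011), 39--64.

\bibitem{Dok} V.~Dokchitser, \emph{A note on the parity conjecture and base change}, arXiv:2407.18260.

\bibitem{DM} V.~Dokchitser, C.~Maistret, \emph{On the parity conjecture for abelian surfaces}, Proc. London Math. Soc. 127 (2023), 295--365; arXiv:1911.04626.

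\bibitem{GM} H.~Green, C.~Maistret, \emph{The 2-parity conjecture for elliptic curves with isomorphic 2-torsion}, Proc. R. Soc. A 478 (2022); arXiv:2110.06718.

\bibitem{Roc} T.~de La Rochefoucauld, \emph{Invariance of the parity conjecture for $p$-Selmer groups of elliptic curves in a $D_{2p^n}$-extension}, Bull. Soc. Math. France 139 (2011), 571--592.

\bibitem{McK} J.~H.~McKay, \emph{Another proof of Cauchy's group theorem}, Amer. Math. Monthly 66 (1959), 119.

\bibitem{Mor} A.~Morgan, \emph{2-Selmer parity for hyperelliptic curves in quadratic extensions}, preprint version, arXiv:1504.01960.

\bibitem{Nek} J.~Nekov\'a\v r, \emph{Compatibility of arithmetic and algebraic local constants, II: the tame abelian potentially Barsotti--Tate case}, Proc. London Math. Soc. 116 (2018), 378--427.

\bibitem{PS} B.~Poonen, M.~Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. 150 (1999), 1109--1149.

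\bibitem{Ser} J.-P.~Serre, \emph{Linear representations of finite groups}, Graduate Texts in Mathematics 42, Springer, 1977.

\bibitem{Sol} L.~Solomon, \emph{The representation of finite groups in algebraic number fields}, J. Math. Soc. Japan 13 (1961), 144--164.

\end{thebibliography}

\end{document}
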